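\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\BR{\mathbb R}
\def\cD{\mathcal D}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\rd{\mathrm d}
\def\e{\mathrm e}
\def\ri{\mathrm i}
\def\loc{\mathrm{loc}}
\def\rRe{\mathrm{Re}\,}
\def\rIm{\mathrm{Im}\,}
\def\Om{\Omega}
\def\om{\omega}
\def\al{\alpha}
\def\de{\delta}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\pa{\partial}
\def\nb{\nabla}
\def\wh{\widehat}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{\Large\bf Strong Unique Continuation without Initial or Boundary
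Conditions for Time-Fractional Diffusion-Advection Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider multi-term time-fractional diffusion-advection equations with
time-independent coefficients in any dimension, with neither an initial nor a
boundary condition. We prove that if, during a time interval $(t_1,t_2)$, a weak
solution vanishes to infinite order at one point or vanishes on a set of positive
measure, then its initial value is zero and it vanishes everywhere up to time
$t_2$. The proof compares the Laplace transform of the solution with that of a
wave. It also gives uniqueness for an inverse source problem with unknown
boundary values. Finally, we show that the coefficients cannot be allowed to
depend on time: in contrast with the parabolic case, unique continuation fails
for an arbitrarily small smooth potential $p(x,t)$, even in one dimension and
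under homogeneous boundary conditions.

\medskip\noindent{\bf Keywords }\ fractional diffusion equation, strong unique
continuation, inverse source problem, counterexample
\end{abstract}

\section{Introduction}

Let $\Om\subset\BR^d$ be a connected open set, $T>0$ and $Q:=\Om\times(0,T)$. Fix
positive constants $q_1,\ldots,q_m$ and orders $\al_1>\cdots>\al_m>0$. Unless
otherwise stated $\al_1<1$, and
\begin{equation}\label{eq-Caputo}
\pa_t^\al g(t):=\frac1{\Gamma(1-\al)}\int_0^t(t-\tau)^{-\al}g'(\tau)\,\rd\tau
\end{equation}
is the Caputo derivative. The object of this paper is the operator
\begin{equation}\label{eq-P}
\cP u:=\sum_{j=1}^mq_j\pa_t^{\al_j}u+\cL u,\qquad
\cL u:=-\mathrm{div}(A(x)\nb u)+b(x)\cdot\nb u+c(x)u.
\end{equation}
The matrix $A$ is real, symmetric, positive definite and locally Lipschitz in
$\Om$, and $b,c$ are locally bounded.

A solution of a parabolic equation which vanishes in $\om\times(0,T)$, with
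$\om\subset\Om$ open and nonempty, vanishes in $Q$. This needs no information on
initial or boundary values, and the coefficients may depend on time (see
\cite{SS87}). For $\cP$, the known results fall into three groups.

The first group assumes a homogeneous boundary condition on all of $\pa\Om$, and
the conclusion is then called weak unique continuation. Sakamoto and Yamamoto
\cite{SY11} treated symmetric equations with $m=1$. Jiang, Li, Liu and Yamamoto
\cite[Theorem 2.5]{JLLY} covered the two cases $m=1$ and $b\equiv0$, $c\ge0$, and
Jiang, Li, Pauron and Yamamoto \cite{JLPY} went on to multi-term equations with
advection. The second group assumes a zero initial value and relies on Carleman
estimates. We refer to \cite{XCY11,CLN13} for the order $1/2$, and to Lin and
Nakamura \cite{LN16,LN19} for general orders and smooth coefficients.

The third group makes neither assumption. For $d=m=1$, unique continuation was
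proved by Li and Yamamoto \cite{LY19} for $\cL=-\pa_x^2$ and by Li, Liu and
Yamamoto \cite{LLY} with a bounded potential. The multidimensional case is
recorded as unknown in \cite{LY19,RY}. Later, Lin and Nakamura
\cite[Theorem 1.1]{LN21} stated it for strong solutions and smooth coefficients
depending on $(x,t)$. As noted in \cite{LLY}, their formulation involves an
extension of the solution to negative times. We shall see that, for the
derivative \eqref{eq-Caputo} and an unrestricted initial value, a statement of
that generality cannot hold (Remark \ref{rem-LN}). Our first question is
therefore the following.

\begin{prob}\label{prob-uc}
Let $\cP u=0$ in $Q$, with unknown initial and boundary values. Does the
vanishing of $u$ on a small subset of $Q$ force $u$ to vanish? How small may the
subset be, and may the coefficients depend on $t$?
\end{prob}

Theorem \ref{thm-uc} gives a positive answer for every operator \eqref{eq-P}.
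Vanishing to infinite order at a single point, during an arbitrarily short time,
is enough. To our knowledge this strong form is new even under homogeneous
boundary conditions. Theorem \ref{thm-ce} gives a negative answer for
time-dependent coefficients.

As in \cite{JLLY}, unique continuation has a counterpart among inverse problems.

\begin{prob}\label{prob-isp}
Let $\cP u=f(x)\,\mu(t)$ in $Q$ with zero initial data, where $\mu$ is known. Does
a local observation of $u$ determine $f$ when the boundary values are unknown?
\end{prob}

Uniqueness was shown in \cite{JLLY} under a homogeneous boundary condition, and in
\cite{LLY} without one for $d=m=1$, in both cases with $\mu(0)\ne0$. Theorem
\ref{thm-isp} covers all $d$, all $m$ and all orders below $2$, under a growth
condition on the Laplace transform of $\mu$ whose rate is sharp.

The idea of passing to an equation of integer order by the Laplace transform comes
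from \cite{JLLY}, where a homogeneous boundary condition makes the correspondence
exact. Without it the correspondence has an error. With
$z^2=\sum_jq_js^{\al_j}$, the unknown boundary values contribute $O(\e^{-\de z})$
in the interior for large real $s$. Our main observation is that, if $z$ is read as
the Laplace variable of a \emph{wave} equation, such an error is only a signal
arriving after time $\de$. Before that time we can use the strong unique
continuation for waves due to Lebeau \cite{Le99} and Vessella \cite{V17}. For
$d=1$, a related Phragm\'en-Lindel\"of argument appears in \cite{LLY}.

Section \ref{sec-pre} defines weak solutions and states the results. The
uniqueness theorems are proved in Section \ref{sec-proof}, and the counterexample
is built in Section \ref{sec-ce}. Section \ref{sec-rem} discusses the remaining
hypotheses. Four auxiliary lemmas are proved in Appendix \ref{sec-app}.

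\section{Preliminaries and Main Results}\label{sec-pre}

The notation of this paragraph makes sense whenever $\al_1<2$. Put
$h(s):=\sum_{j=1}^mq_js^{\al_j}$. For smooth $\vp$ on $[0,\infty)$ whose
derivatives decay exponentially, the adjoint of the time part of $\cP$ is
\[
\cD\vp(t):=\sum_{j=1}^m\frac{q_j}{\Gamma(2-\al_j)}
\int_t^\infty(\tau-t)^{1-\al_j}\vp''(\tau)\,\rd\tau.
\]
We have $\cD\e^{-st}=h(s)\e^{-st}$ for $\rRe s>0$. Let $\cT_T$ be the set of
$\vp\in C^\infty[0,\infty)$ with compact support in $[0,T)$. Then $\cD$ maps
$\cT_T$ into itself, and $\|\cD\vp\|_{C^k}\le C\|\vp\|_{C^{k+2}}$ there. We write
$\pr u\vp:=\int_0^\infty u(\,\cdot\,,t)\vp(t)\,\rd t$.

If $\al_1<1$, we also set
\[
K(t):=\sum_{j=1}^m\frac{q_j\,t^{-\al_j}}{\Gamma(1-\al_j)},\quad\mbox{so that}\quad
\cD\vp(t)=-\int_t^\infty K(\tau-t)\vp'(\tau)\,\rd\tau.
\]
For $u$ absolutely continuous in time with $u(\,\cdot\,,0)=a$, Fubini's theorem
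and an integration by parts give
$\pr{\sum_jq_j\pa_t^{\al_j}u}\vp=\pr u{\cD\vp}-\pr K\vp a$. This leads to the
following definition.

\begin{defi}[Weak solution]\label{def-weak}
Let $\al_1<2$, $\mu\in L^1(0,T)$ and $f\in L^2_\loc(\Om)$. A function
$u\in L^1(0,T;H^1_\loc(\Om))$ is a weak solution of $\cP u=f\mu$ with zero initial
data if
\begin{equation}\label{eq-weak}
\pr u{\cD\vp}+\cL\pr u\vp=\pr\mu\vp f\quad\mbox{in }\Om,\quad\forall\,\vp\in\cT_T.
\end{equation}
For $\al_1<1$, it is a weak solution of $\cP u=0$ with initial value
$a\in L^2_\loc(\Om)$ if \eqref{eq-weak} holds with $f=a$ and $\mu=K$.
\end{defi}

By elliptic regularity, \eqref{eq-weak} implies $\pr u\vp\in H^2_\loc(\Om)$. Our
main result answers Problem \ref{prob-uc} for time-independent coefficients.

\begin{thm}\label{thm-uc}
Let $\al_1<1$, let $u$ be a weak solution of $\cP u=0$ with initial value $a$, and
let $I=(t_1,t_2)$ with $0\le t_1<t_2\le T$. Then
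\[
a=0\mbox{ in }\Om\quad\mbox{and}\quad u=0\mbox{ in }\Om\times(0,t_2)
\]
provided that one of the following holds.

{\rm\bf Case 1}\ \ $u=0$ in $\om\times I$ for a measurable set $\om\subset\Om$ of
positive measure.

{\rm\bf Case 2}\ \ For some $x_0\in\Om$ and every $N$,
$\int_I\|u(\,\cdot\,,t)\|_{L^2(B_r(x_0))}\,\rd t=O(r^N)$ as $r\to0$.
\end{thm}

Nothing can be concluded after $t_2$, when nonzero boundary data may be switched
on. Under a homogeneous Dirichlet or Neumann condition the solution is analytic in
time (see \cite[Lemma 2.1]{JLLY}), and the next statement applies.

\begin{coro}\label{coro}
Let $\al_1<1$ and let $u$ be a weak solution of $\cP u=0$ which is analytic as a
map $(0,T)\to L^2_\loc(\Om)$. If $u$ vanishes on a subset of $Q$ of positive
measure, then $u=0$ in $Q$.
\end{coro}

For Problem \ref{prob-isp} we assume
\begin{equation}\label{eq-mu}
\lim_{s\to+\infty}s^{-\al_1/2}\log\left|\int_0^T\mu(t)\,\e^{-st}\,\rd t\right|=0.
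\end{equation}
This holds if $t^{-\gamma}\mu(t)$ has a finite nonzero limit as $t\to0$ for some
$\gamma>-1$. In particular it holds for $\mu=K$, and for continuous $\mu$ with
$\mu(0)\ne0$.

\begin{thm}\label{thm-isp}
Let $\al_1<2$, let $\mu$ satisfy \eqref{eq-mu}, and let $u$ be a weak solution of
$\cP u=f\mu$ with zero initial data. If Case $1$ or Case $2$ of Theorem
$\ref{thm-uc}$ holds with $I=(0,T)$, then $f=0$ in $\Om$ and $u=0$ in $Q$.
\end{thm}

The last theorem settles the remaining part of Problem \ref{prob-uc}.

\begin{thm}\label{thm-ce}
Let $\al_1<1$, let $J\subset\BR$ be a nonempty open interval, and let
$l\in\mathbb N$, $\ve>0$. There are real-valued functions
\[
p\in C^\infty(\BR\times(-\infty,T]),\qquad
u\in\bigcap_{k\ge0}W^{1,1}(0,T;H^k(\BR)),
\]
both vanishing for $x$ outside a compact subset of $J$, such that
$\|p\|_{C^l}<\ve$, $u(\,\cdot\,,0)\not\equiv0$ and
\[
\sum_{j=1}^mq_j\pa_t^{\al_j}u-\pa_x^2u+p(x,t)\,u=0\quad\mbox{in }\BR\times(0,T).
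\]
\end{thm}

\begin{rem}\label{rem-LN}
This solution satisfies homogeneous Dirichlet and Neumann conditions on any
interval containing $J$, so even weak unique continuation fails. Adding dummy
variables gives counterexamples to unique continuation in every dimension. For
$m=1$, the function $u-u(\,\cdot\,,0)$ is the fractional integral of order $\al_1$
of an $L^2$ function, so
$u\in H^{\al_1}(0,T;L^2(\BR))\cap L^2(0,T;H^2(\BR))$. This is the class used in
\cite{LN21}. Hence \cite[Theorem 1.1]{LN21} is false if the derivative is
understood as \eqref{eq-Caputo} and the initial value is unrestricted. The example
is consistent with the results of \cite{LN16,LN19} for zero initial values.
\end{rem}

\section{Proofs of Theorems \ref{thm-uc} and \ref{thm-isp}}\label{sec-proof}

We work near a point $x_0\in\Om$. After an affine change of variables, $x_0=0$ and
$A(0)$ is the identity. Fix $R\in(0,1]$ with $\overline{B_{2R}}\subset\Om$. We
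write $\|\cdot\|_{B_r}$ for the norm of $L^2(B_r)$, and give $H^{-1}(B_r)$ the norm
dual to $\|\nb\cdot\|_{B_r}$. For $N\in\mathbb Z$ put
\[
\|w\|_N:=\sup_{0<r\le R}r^{-N-\frac{d-1}2}\|w\|_{B_r},\qquad
[w]_N:=\sup_{0<r\le R}r^{-N-\frac{d-1}2}\|w\|_{H^{-1}(B_r)}.
\]
These quantities increase with $N$, and we have $[w]_N\le C\|w\|_N$ and
$\|w\|_{-d}\le\|w\|_{B_R}$. We call $w$ \emph{flat} if all $\|w\|_N$ are finite,
and \emph{weakly flat} if all $[w]_N$ are finite. By Caccioppoli's inequality, if
$w\in H^1(B_R)$ and $\cL w\in L^2(B_R)$, then
\begin{equation}\label{eq-Cacc}
\|\cL w\|_{H^{-1}(B_r)}\le C\left(r^{-1}\|w\|_{B_{2r}}
+\|w\|_{B_{2r}}^{1/2}\|\cL w\|_{B_{2r}}^{1/2}\right),\quad r\le R/2.
\end{equation}
In particular, $\cL w$ is weakly flat if such a $w$ is flat. A set $\om$ has
\emph{positive upper density} at $0$ if $\limsup_{r\to0}r^{-d}|\om\cap B_r|>0$.

We need four lemmas, all variants of known results, which are proved in Appendix
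\ref{sec-app}. The first is a quantitative form of Bers' expansion \cite{B55}. Its
use on sets of positive measure is in the spirit of \cite{dFG92}.

\begin{lem}\label{lem-Bers}
Let $N\in\mathbb Z$, $w\in H^1(B_R)$ and $M:=\|w\|_N+[\cL w]_N<\infty$. There is a
unique homogeneous polynomial $\Pi_Nw$ of degree $N$ (possibly zero, and zero if
$N<0$) with $\|w-\Pi_Nw\|_{N+1}<\infty$. It depends linearly on $w$, and
\[
\|\Pi_Nw\|_{B_1}+\|w-\Pi_Nw\|_{N+1}\le C_NM.
\]
Moreover, $\Pi_Nw=0$ if $w$ is weakly flat, or if $w$ vanishes on a set of
positive upper density at $0$.
\end{lem}

\begin{lem}\label{lem-Agmon}
There are $\de,C>0$ such that, for all large $z>0$ and all $w\in H^1(B_{2R})$ with
$\cL w\in L^2(B_{2R})$,
\[
\|w\|_{B_R}\le C\left(\e^{-2\de z}\|w\|_{B_{2R}}+\|(\cL+z^2)w\|_{B_{2R}}\right).
\]
\end{lem}

\begin{lem}\label{lem-Lap}
Let $S$ be a linear functional on $\cT_\de$ with $|S(\vp)|\le C\|\vp\|_{C^k}$. Let
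$0<\de'<\de$ and let $\eta\in\cT_\de$ equal $1$ on $[0,\de']$. If
$|S(\eta\,\e^{-zt})|\le Cz^C\e^{-\de'z}$ for all large $z>0$, then $S=0$ on
$\cT_{\de'}$.
\end{lem}

The fourth lemma is the theorem of Lebeau \cite{Le99} and Vessella \cite{V17} in
the form that we need.

\begin{lem}\label{lem-wave}
Let $W\in C(\BR;H^1(B_{2R}))\cap C^1(\BR;L^2(B_{2R}))$ solve $\pa_t^2W+\cL W=0$.
Suppose that for every $N$ there are $C,k$ such that
\begin{equation}\label{eq-Wflat}
\left\|\int_\BR W\vp\,\rd t\right\|_N\le C\|\vp\|_{C^k},\quad
\forall\,\vp\in C_0^\infty(-\de,\de).
\end{equation}
Then $W=0$ in $B_r\times(-\de/2,\de/2)$ for some $r>0$.
\end{lem}

Both uniqueness theorems will follow from the next proposition.

\begin{prop}\label{prop}
Let $\al_1<2$, let $\mu$ satisfy \eqref{eq-mu} and let $u$ satisfy
\eqref{eq-weak}. Assume one of the following.
\begin{enumerate}
\item[\rm(a)] $u=0$ in $\om\times(0,T)$, where $\om$ has positive upper density at
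$0$.
\item[\rm(b)] For every $N$ there are $C,k$ such that
$\|\pr u\vp\|_N\le C\|\vp\|_{C^k}$ for all $\vp\in\cT_T$.
\end{enumerate}
Then $f=0$ in $\Om$ and $u=0$ in $Q$.
\end{prop}

\begin{proof}
{\bf Step 1. Comparison with a wave.} Let $W$ solve
\[
\begin{cases}
\pa_t^2W+\cL W=0 & \mbox{in }B_{2R}\times\BR,\\
W=0,\ \pa_tW=f & \mbox{in }B_{2R}\times\{0\},\\
W=0 & \mbox{on }\pa B_{2R}\times\BR.
\end{cases}
\]
Then $W\in C(\BR;H_0^1)\cap C^1(\BR;L^2)$ grows at most exponentially and is odd in
$t$. For large $z$, its Laplace transform $\wh W(z):=\pr W{\e^{-zt}}$ satisfies
$(\cL+z^2)\wh W(z)=f$.

For large real $s$ put $z=\sqrt{h(s)}$. Then $z$ runs over a half-line, and
$z\sim\sqrt{q_1}\,s^{\al_1/2}=o(s)$. Choose $\zeta\in\cT_T$ equal to $1$ on
$[0,T/2]$, and set
\[
\vp_s:=\zeta\,\e^{-st},\qquad\psi_s:=h(s)\vp_s-\cD\vp_s\in\cT_T.
\]
Since $\psi_s=(\cD-h(s))\big((1-\zeta)\e^{-st}\big)$, we have
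$\|\psi_s\|_{C^k}\le C_k\e^{-sT/3}$ for each $k$. By \eqref{eq-mu},
$|\pr\mu{\vp_s}|=\e^{o(z)}$. Define
\[
v(z):=\frac{\pr u{\vp_s}}{\pr\mu{\vp_s}},\qquad
g(z):=\frac{\pr u{\psi_s}}{\pr\mu{\vp_s}}.
\]
Then \eqref{eq-weak} gives
\begin{equation}\label{eq-v}
(\cL+z^2)v(z)=f+g(z),\qquad\|v(z)\|_{B_{2R}}\le\e^{o(z)},\qquad
\|g(z)\|_{B_{2R}}\le C\e^{-sT/4}.
\end{equation}
Lemma \ref{lem-Agmon} yields $\|\wh W(z)-v(z)\|_{B_R}\le C\e^{-\de z}$. For any
$\de'$ and $\eta$ as in Lemma \ref{lem-Lap}, it follows that
\begin{equation}\label{eq-Z}
Z(z):=\pr W{\eta\,\e^{-zt}}-v(z)\quad\mbox{satisfies}\quad
\|Z(z)\|_{B_R}\le C\e^{-\de'z}.
\end{equation}

{\bf Step 2. Proof of \eqref{eq-Wflat} under (a).} Here $v(z)=0$ on $\om$. By
\eqref{eq-Z} and Lemma \ref{lem-Lap}, applied to the inner product of $W$ with any
element of $L^2(\om\cap B_R)$, we get $W=0$ in $(\om\cap B_R)\times(0,\de)$. By
oddness this holds for $|t|<\de$. For $\vp\in C_0^\infty(-\de,\de)$, the function
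$w_\vp:=\int_\BR W\vp\,\rd t$ thus vanishes on $\om\cap B_R$, and
$\cL w_\vp=-w_{\vp''}$. Lemma \ref{lem-Bers} gives
$\|w_\vp\|_{N+1}\le C(\|w_\vp\|_N+\|w_{\vp''}\|_N)$. Now \eqref{eq-Wflat} follows
by induction from $N=-d$.\medskip

{\bf Step 3. Proof of \eqref{eq-Wflat} under (b).} Now $v(z)$ is flat, and
$\|g(z)\|_N\le C_N\e^{-sT/4}$ for each $N$. By \eqref{eq-v} and \eqref{eq-Cacc},
$f$ is weakly flat. We claim that for every $N\ge-d$ there are $C,k$ with
\begin{equation}\label{eq-ind}
\|\pr W\vp\|_N\le C\|\vp\|_{C^k},\quad\forall\,\vp\in\cT_\de.
\end{equation}
This implies \eqref{eq-Wflat}, because $W$ is odd.

The claim is clear for $N=-d$. Assume it for some $N$. Since
$\cL\pr W\vp=\vp(0)f-\pr W{\vp''}$, Lemma \ref{lem-Bers} shows that
$S(\vp):=\Pi_N\pr W\vp$ is well defined and that
\[
\|S(\vp)\|_{B_1}+\|\pr W\vp-S(\vp)\|_{N+1}\le C\|\vp\|_{C^{k+2}}.
\]
So it suffices to prove $S=0$. The function $f$ cancels in the equation for $Z$:
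\[
(\cL+z^2)Z=-\pr W{(\eta''-2z\eta')\e^{-zt}}-g(z).
\]
As $\eta'=0$ on $[0,\de']$, the induction hypothesis gives
$\|(\cL+z^2)Z\|_N\le Cz^{k+1}\e^{-\de'z}$. For each $z$ we have $\|Z\|_N<\infty$,
and hence $\Pi_nZ=0$ for $n<N$. Lemma \ref{lem-Bers} therefore yields
\[
\|Z\|_{n+1}\le C\left(z^2\|Z\|_n+z^{k+1}\e^{-\de'z}\right),\quad-d\le n<N.
\]
Starting from \eqref{eq-Z}, we obtain $\|Z\|_N\le Cz^C\e^{-\de'z}$. One more
application of the lemma gives the same kind of bound for $\Pi_NZ$. But
$\Pi_NZ=S(\eta\,\e^{-zt})$, since $v(z)$ is flat. By Lemma \ref{lem-Lap}, applied to
each coefficient of $S$, we have $S=0$ on $\cT_{\de'}$. Since $\de'<\de$ was
arbitrary, $S=0$ and \eqref{eq-ind} holds for $N+1$.\medskip

{\bf Step 4. Vanishing of $f$ and $u$ near $0$.} In both cases Lemma
\ref{lem-wave} shows that $f=\pa_tW(\,\cdot\,,0)$ vanishes near $0$. After
decreasing $R$, we have
\begin{equation}\label{eq-homo}
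\cL\pr u\vp=-\pr u{\cD\vp}\quad\mbox{in }B_{2R},\quad\forall\,\vp\in\cT_T.
\end{equation}
All the functions $\pr u\vp$ are flat. Under (b) this is assumed. Under (a) it
follows from \eqref{eq-homo} and Lemma \ref{lem-Bers} by induction on $N$.

We now add a variable, following the idea of Landis and Oleinik \cite{LO74} for
parabolic equations. Let $\vp\in C_0^\infty(0,T)$ be of Gevrey order $2/\al_1>1$.
Then $\theta(s):=\int\e^{st}\vp(t)\,\rd t$ satisfies
$|\theta(s)|\le C\exp(-|s|^{\al_1/2}/C)$ on $\rRe s=1$. Consequently
\[
\cD^k\vp(t)=\frac1{2\pi\ri}\int_{\rRe s=1}h(s)^k\theta(s)\,\e^{-st}\,\rd s,\qquad
\|\cD^k\vp\|_{L^\infty}\le C^{k+1}(2k)!.
\]
Thus, for some $y_0>0$, the series
\[
U(x,y):=\sum_{k=0}^\infty\frac{(-1)^ky^{2k}}{(2k)!}\pr u{\cD^k\vp}(x),\quad|y|<y_0,
\]
converges in $H^1(B_R)$ with all its $y$-derivatives. By \eqref{eq-homo},
$(\cL-\pa_y^2)U=0$. Each term of the series is flat in $x$, and the sum over
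$k\ge N$ is $O(y^{2N})$ in $L^2(B_R)$. Hence the $L^2$-norm of $U$ on the ball of
radius $r$ about the origin of $\BR^{d+1}$ is $O(r^N)$ for every $N$. For elliptic
operators with Lipschitz real principal part and bounded lower order coefficients,
a solution with this property on a connected open set is zero \cite{AKS62}.
Therefore $\pr u\vp=U(\,\cdot\,,0)=0$ in $B_R$. Such $\vp$ are dense in $C_0(0,T)$,
so $u=0$ in $B_R\times(0,T)$.\medskip

{\bf Step 5. Propagation.} Let $G$ be the largest open subset of $\Om$ such that
$f=0$ in $G$ and $u=0$ in $G\times(0,T)$. It is nonempty by Step 4. If $G\ne\Om$,
then by connectedness some ball contained in $G$ has a boundary point
$x_1\in\Om\setminus G$. This ball has density $1/2$ at $x_1$, so (a) holds at
$x_1$. Steps 1, 2 and 4 give $x_1\in G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-isp}$]
In Case 1, (a) holds at a density point of $\om$. In Case 2, (b) holds at $x_0$
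with $k=0$.
\end{proof}

To treat an observation which starts at $t_1>0$, we use the memory of the
equation. The last assertion of the next lemma is of a known type; see Kinash and
Janno \cite{KJ19} and Janno and Kian \cite{JK}. We need the formula \eqref{eq-mono}
as well.

\begin{lem}\label{lem-mem}
Let $\al_1<1$, let $S$ be a distribution supported in $[0,t_1]$, let
$a\in\mathbb C$, and put $\Phi(\tau):=S(K'(\tau-\,\cdot\,))-aK(\tau)$ for
$\tau>t_1$. Then $\Psi(\xi):=\Phi(\e^\xi)$ extends holomorphically to
$\rRe\xi>\log t_1$. For any $\xi_0>\log t_1$,
\begin{equation}\label{eq-mono}
a=\sum_{n=0}^{m-1}c_n\int_0^{2\pi}\e^{\al_1(\xi_0+\ri y)}\,
\Psi(\xi_0+\ri y+2\pi\ri n)\,\rd y,
\end{equation}
where the $c_n$ depend only on the $\al_j,q_j$. If $\Phi$ vanishes on an interval,
then $a=0$ and $S=0$.
\end{lem}

\begin{proof}
We have $\Psi(\xi)=\sum_j\e^{-\al_j\xi}\,\Phi_j(\e^{-\xi})$, where
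\[
\Phi_j(\sigma):=-\frac{q_j}{\Gamma(1-\al_j)}
\Big(a+\al_j\sigma\,S\big((1-\sigma t)^{-1-\al_j}\big)\Big)
\]
is holomorphic for $|\sigma|<1/t_1$. The numbers $\e^{-2\pi\ri\al_j}$ are distinct.
By inverting a Vandermonde matrix, $\e^{-\al_1\xi}\Phi_1(\e^{-\xi})$ is therefore a
fixed linear combination of $\Psi(\xi+2\pi\ri n)$, $0\le n<m$. The mean value
formula for $\Phi_1(0)$ gives \eqref{eq-mono}. If $\Phi$ vanishes on an interval,
then $\Psi\equiv0$ and $\Phi_1\equiv0$. So $a$ and all moments of $S$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-uc}$]
We may assume $T=t_2$ and, after shrinking $I$, that $t_1>0$. By Proposition
\ref{prop} with $f=a$ and $\mu=K$, it suffices to verify (a) or (b). For
$\vp\in C_0^\infty(I)$ and $t$ to the left of its support,
\begin{equation}\label{eq-far}
\cD\vp(t)=\int_IK'(\tau-t)\vp(\tau)\,\rd\tau.
\end{equation}
Set $\Phi(\tau):=\int_0^{t_1}K'(\tau-t)\,u(\,\cdot\,,t)\,\rd t-K(\tau)a$. Then
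\eqref{eq-weak} becomes
\begin{equation}\label{eq-Phi}
\int_I\Phi\,\vp\,\rd\tau=-\cL\pr u\vp-\int_Iu\,\cD\vp\,\rd t,\quad
\vp\in C_0^\infty(I).
\end{equation}
Lemma \ref{lem-mem} applies to the inner product of $\Phi$ with any compactly
supported $L^2$ function.\medskip

{\bf Case 1}\ \ The function $\pr u\vp\in H^2_\loc(\Om)$ vanishes on $\om$, so its
first and second derivatives vanish almost everywhere on $\om$. By \eqref{eq-Phi},
$\Phi(\tau)=0$ on $\om$ for $\tau\in I$. Lemma \ref{lem-mem} gives $u=0$ in
$\om\times(0,t_1)$. Thus (a) holds at a density point of $\om$.\medskip

{\bf Case 2}\ \ We first show that $a$ is weakly flat. By \eqref{eq-weak},
$\|\cL\pr u\vp\|_{B_R}\le C\|\vp\|_{C^2}$. The hypothesis, \eqref{eq-Cacc} and
\eqref{eq-Phi} then give
\[
\left\|\int_I\Phi\,\vp\,\rd\tau\right\|_{H^{-1}(B_r)}\le C_Nr^{4N}\|\vp\|_{C^2},
\quad\vp\in C_0^\infty(I),
\]
for every $N$. On compact subintervals of $I$, $\Phi$ is Lipschitz with values in
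$L^2(B_R)$. Taking for $\vp$ a mollifier of width $r^N$, we get
$\|\Phi(\tau)\|_{H^{-1}(B_r)}=O(r^N)$ uniformly on such a subinterval. The
holomorphic function $\Psi(\xi)=\Phi(\e^\xi)$ is locally bounded in $H^{-1}(B_r)$,
uniformly in $r$. By the two-constants theorem, on each compact subset of
$\{\rRe\xi>\log t_1\}$ it is $O(r^{\kappa N})$ in $H^{-1}(B_r)$, with $\kappa>0$
independent of $N$. Now \eqref{eq-mono} shows that $a$ is weakly flat.

Next we prove (b) by induction from $N=-d$. Assume it for $N$. Since
$\cL\pr u\vp=\pr K\vp a-\pr u{\cD\vp}$, Lemma \ref{lem-Bers} defines
$S(\vp):=\Pi_N\pr u\vp$ for $\vp\in\cT_T$, with
$\|S(\vp)\|_{B_1}+\|\pr u\vp-S(\vp)\|_{N+1}\le C\|\vp\|_{C^{k+2}}$. Again it
suffices to show $S=0$. Let $\vp\in C_0^\infty(I)$. Then $\pr u\vp$ is flat, and
$\pr u{\cD\vp}=\pr K\vp a-\cL\pr u\vp$ is weakly flat by \eqref{eq-Cacc}. Hence
$S(\vp)=S(\cD\vp)=0$. The first identity says that $S$ is a distribution supported
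in $[0,t_1]$. By \eqref{eq-far}, the second says that
$S(K'(\tau-\,\cdot\,))=0$ for $\tau\in I$. Lemma \ref{lem-mem} gives $S=0$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{coro}$]
The Taylor series of $u$ in $t$ converge absolutely in $L^2_\loc(\Om)$, and hence
for almost every $x$. So $u$ has a representative which is analytic in $t$ for
almost every $x$. By Fubini's theorem, $u(x,\,\cdot\,)$ vanishes on a set of
positive length for all $x$ in a set $\om$ of positive measure. Thus $u=0$ in
$\om\times(0,T)$, and Theorem \ref{thm-uc} applies.
\end{proof}

\section{Proof of Theorem \ref{thm-ce}}\label{sec-ce}

We glue infinitely many exact solutions, as in the classical counterexamples for
elliptic equations \cite{P63}. The mechanism, however, is specific to fractional
orders. A wave packet of frequency $k$ keeps an amplitude of at least $k^{-2}$, up
to a constant, on $[0,T]$, while its tails are $O(k^{-N})$ for every $N$. For the
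heat equation the amplitude would be $\e^{-k^2t}$.

\medskip
{\bf Step 1. Relaxation functions.} For $\lambda>0$, let $Y_\lambda$ solve
$\sum_jq_j\pa_t^{\al_j}Y=-\lambda Y$ with $Y(0)=1$. Its Laplace transform is
$h(s)/(s(h(s)+\lambda))$, and $\rIm h(s)>0$ for $0<\arg s\le\pi$. Folding the
inversion contour onto the negative axis gives the standard formula (see
\cite{K11})
\[
Y_\lambda(t)=\int_0^\infty\e^{-\sigma t}\,
\frac{\lambda\,\rIm h(\sigma\e^{\ri\pi})}
{\pi\sigma\,|h(\sigma\e^{\ri\pi})+\lambda|^2}\,\rd\sigma.
\]
The density is positive and has total mass $1$. So $Y_\lambda$ decreases from $1$,
and
\begin{equation}\label{eq-Y}
|Y_\lambda^{(j)}(t)|\le C_jt^{-j},\qquad
Y_\lambda(t)\ge c_0/\lambda\quad(\lambda\ge1,\ 0<t\le T),
\end{equation}
where the lower bound, with some $c_0>0$, comes from $1\le\sigma\le2$.

\medskip
{\bf Step 2. Wave packets.} Fix an even real $\vartheta\in C_0^\infty(-\frac14,\frac14)$
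equal to $1$ on $[-\frac18,\frac18]$. For $n\ge4$ put
\begin{gather*}
x_n:=2^{-n},\quad k_n:=4^n,\quad J_n:=[x_n-k_n^{-1},x_n+k_n^{-1}],\\
\vartheta_n(x):=\vartheta(2^nx-1),\quad c_n(x):=\cos(k_n(x-x_n)).
\end{gather*}
Let $\mathcal F$ be the Fourier transform in $x$, and define
\[
w_n(x,t):=\frac1{2\pi}\int_\BR Y_{\xi^2}(t)\,\mathcal F(\vartheta_nc_n)(\xi)\,
\e^{\ri x\xi}\,\rd\xi.
\]
Then $w_n$ is real and even about $x_n$, and it solves
$\sum_jq_j\pa_t^{\al_j}w_n=\pa_x^2w_n$ with initial value $\vartheta_nc_n$. Since
$\int_0^T|Y_\lambda'|\,\rd t\le1$, the norm of $\pa_x^iw_n$ in
$W^{1,1}(0,T;C_b(\BR))$ is $O(k_n^{i+1})$.

Call a sequence of functions $r_n$ \emph{negligible} on intervals $I_n$ if their
extensions by zero to $t\le0$ are smooth on $I_n\times(-\infty,T]$, with each
$C^i$-norm $O(2^{-Nn})$ for every $N$. We claim that, for $n\ge5$,
\begin{equation}\label{eq-negl}
w_n\mbox{ is negligible on }J_{n\pm1},\qquad
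w_n-Y_{k_n^2}c_n\mbox{ is negligible on }J_n.
\end{equation}
In each case, the Laplace transform of the function $r_n$ in question is
\[
\wh r_n(x,s)=\frac z{2s}\int_\BR\e^{-z|x-y|}\,\beta_n(y)\,c_n(y)\,\rd y,\qquad
z=\sqrt{h(s)},
\]
with $\beta_n=\vartheta_n$ or $\beta_n=\vartheta_n-1$, respectively. For $x$ in the
relevant interval, $\beta_n(y)=0$ when $|y-x|<2^{-n}/16$. Also
$|\beta_n^{(i)}|\le C_i2^{in}$. On $\rRe s\ge1$, both $|z|$ and $\rRe z$ are
comparable to $\rho:=|s|^{\al_1/2}$. We integrate by parts $N$ times, integrating
the factor $c_n$, and obtain for any $M$
\[
|\pa_x^i\wh r_n(x,s)|\le C\rho^i\,k_n^{-N}(2^n+\rho)^N\exp(-2^{-n}\rho/C)
\le C_{i,N,M}\,2^{-n(N-M)}\rho^{\,i-M}.
\]
Choosing first $M$ and then $N$ large, we see that
$|\pa_x^i\wh r_n|\le C2^{-N'n}|s|^{-N'}$ for any given $N'$. Laplace inversion now
proves \eqref{eq-negl}.

\medskip
{\bf Step 3. Gluing.} Choose real $\chi_n\in C_0^\infty(x_{n+1},x_{n-1})$, equal to
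$1$ between $J_{n+1}$ and $J_{n-1}$, such that $\chi_n'$ is supported in the
interior of $J_{n+1}\cup J_{n-1}$ and $|\chi_n^{(i)}|\le C_ik_n^i$. Let
$\ve_n:=2^{-n^2}$. For a large $n_0$ define
\[
u:=\sum_{n\ge n_0}\ve_n\chi_nw_n\quad\mbox{for }x\le x_{n_0}.
\]
Near $x_{n_0}$ we have $u=\ve_{n_0}w_{n_0}$, so $u$ extends smoothly by even
reflection about $x_{n_0}$. The extension is supported in $[0,2x_{n_0}]$, and
$u(x_n,0)=\ve_n\ne0$. Since $\sum_n\ve_nk_n^i<\infty$ for all $i$, it lies in
$W^{1,1}(0,T;H^k(\BR))$ for every $k$. For $x\le x_{n_0}$,
\[
E:=\sum_{j=1}^mq_j\pa_t^{\al_j}u-\pa_x^2u
=-\sum_{n\ge n_0}\ve_n\left(2\chi_n'\pa_xw_n+\chi_n''w_n\right).
\]
Thus $E$ vanishes outside the intervals $J_n$ and near their endpoints.

On $J_n$ only the terms with indices $n-1,n,n+1$ are present, and
$\ve_{n\pm1}/\ve_n\le4^n$. By \eqref{eq-negl},
\[
u=\ve_n\big(Y_{k_n^2}c_n+r_n\big),\qquad E=\ve_nE_n\qquad\mbox{on }J_n,
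\]
where $r_n$ and $E_n$ are negligible, with bounds independent of $n_0$. For
$n=n_0$ we consider only the left half of $J_n$. We have $c_n\ge1/2$ on $J_n$. So
for large $n_0$, \eqref{eq-Y} gives
\[
u/\ve_n\ge c_0k_n^{-2}/4,\qquad
|\pa_x^i\pa_t^j(u/\ve_n)|\le C_{ij}k_n^it^{-j}\qquad\mbox{on }J_n\times(0,T].
\]
Define $p:=-E/u$ on these sets and $p:=0$ elsewhere in $\{x\le x_{n_0}\}$, and
reflect evenly about $x_{n_0}$. Then the required equation holds. By Taylor's
formula at $t=0$, every derivative of $E_n$ is $O(t^N2^{-Nn})$ for every $N$. By the
last display, so is every derivative of $p$ on $J_n\times(0,T]$. Hence $p$ is
smooth across $t=0$ and $x=0$, and $\|p\|_{C^l}\to0$ as $n_0\to\infty$. Taking $n_0$
large and translating in $x$ completes the proof.\qed

\section{Concluding Remarks}\label{sec-rem}

Besides the independence of time, three other hypotheses are needed.

First, for $d\ge3$ the Lipschitz continuity of $A$ cannot be replaced by H\"older
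continuity. Indeed, a solution of $\cL w=0$ is a stationary solution of $\cP u=0$,
so the elliptic counterexamples of \cite{P63,M98} apply.

Second, the limit $0$ in \eqref{eq-mu} cannot be replaced by any negative number.
Let $\mu$ be the function with Laplace transform $\exp(-\ve s^{\al_1/2})$, for which
the limit is $-\ve$. Let $\cL=-\pa_x^2$, let $f\in L^2(\BR)$ vanish for $x<0$, and
put
\[
\wh u(x,s):=-\exp(-\ve s^{\al_1/2})\int_0^x\frac{\sinh(z(x-y))}z\,f(y)\,\rd y,\qquad
z=\sqrt{h(s)}.
\]
For $x$ in a small interval $\Om$ about $0$, this decays rapidly in $\rRe s\ge1$.
Its inverse Laplace transform solves $\cP u=f\mu$ with zero initial data and
vanishes for $x<0$, whatever $f$ is.

Third, Theorem \ref{thm-uc} has no analogue for $\pa_t^\al u=\pa_x^2u$ with
$1<\al<2$ if both initial values are unknown. Take a nonzero
$a\in C_0^\infty(0,\infty)$, and solve the equation on $\BR$ with $u(\,\cdot\,,0)=a$
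and $\pa_tu(\,\cdot\,,0)=-D_x^{2/\al}a$. Here $D_x^{2/\al}$ is the
Riemann-Liouville derivative based at $x=0$. With $z=s^{\al/2}$, for $x<0$ we find
\[
\wh u(x,s)=\frac{\e^{zx}}{2z}\left(s^{\al-1}-s^{\al-2}z^{2/\al}\right)
\int_0^\infty\e^{-zy}a(y)\,\rd y=0.
\]

We have not settled two further questions. One is whether Corollary \ref{coro}
holds without analyticity in time, with the conclusion restricted to the past of
the zero set. The other is whether Theorem \ref{thm-uc} extends to coefficients
$q_j(x)$, for which the substitution $z=\sqrt{h(s)}$ is unavailable.

\appendix
\section{Proofs of Lemmas \ref{lem-Bers}--\ref{lem-wave}}\label{sec-app}

\begin{proof}[Proof of Lemma $\ref{lem-Bers}$]
Put $\nu:=N+(d-1)/2$. The norm of a homogeneous polynomial of degree $N$ in
$L^2(B_r)$ is a multiple of $r^{\nu+1/2}$, which gives uniqueness and linearity.

By Caccioppoli's inequality, $\|\nb w\|_{B_r}\le CMr^{\nu-1}$ for $r\le R/2$. Since
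$|A(0)-A(x)|\le C|x|$ and
\[
\Delta w=\mathrm{div}((A(0)-A)\nb w)+b\cdot\nb w+cw-\cL w,
\]
we get $\|\Delta w\|_{H^{-1}(B_r)}\le CMr^\nu$. Let $r_j:=2^{-j}R$ for $j\ge1$, and
let $H_j$ be harmonic in $B_{r_j}$ with $w-H_j\in H_0^1(B_{r_j})$. Then
$\|w-H_j\|_{B_{r_j}}\le CMr_j^{\nu+1}$. The harmonic functions $G_1:=H_1$ and
$G_j:=H_j-H_{j-1}$ therefore satisfy $\|G_j\|_{B_{r_j}}\le CMr_j^{\nu+1}$.

Expand $G_j$ in homogeneous harmonic polynomials, and write $G_j=G_j^-+G_j^+$,
where $G_j^-$ collects the degrees $\le N$. By orthogonality on balls,
\[
\|G_j^-\|_{B_r}\le CMr^{\nu+1/2}r_j^{1/2}\quad(r\ge r_j),\qquad
\|G_j^+\|_{B_r}\le CMr^{\nu+3/2}r_j^{-1/2}\quad(r\le r_j).
\]
Hence $P:=\sum_jG_j^-$ is a polynomial of degree $\le N$ with $\|P\|_{B_1}\le CM$,
and
\[
\|H_n-P\|_{B_{r_n}}\le\sum_{j\le n}\|G_j^+\|_{B_{r_n}}
+\sum_{j>n}\|G_j^-\|_{B_{r_n}}\le CMr_n^{\nu+1}.
\]
Thus $\|w-P\|_{N+1}\le CM$. Since $\|w\|_N<\infty$, $P$ has no terms of degree less
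than $N$.

Finally, suppose $P\ne0$. Then $\|P\|_{H^{-1}(B_r)}$ is a positive multiple of
$r^{\nu+3/2}$, while $\|w-P\|_{H^{-1}(B_r)}=O(r^{\nu+2})$. So $w$ is not weakly
flat. If $\om$ has positive upper density at $0$, then
$\|P\|_{L^2(\om\cap B_r)}\ge r^{\nu+1/2}/C$ along a sequence $r\to0$, because the
zero set of $P$ is a null set. Since $\|w-P\|_{B_r}=O(r^{\nu+1})$, $w$ cannot vanish
on $\om$.
\end{proof}

\begin{proof}[Proof of Lemma $\ref{lem-Agmon}$]
Take $\chi\in C_0^\infty(B_{2R})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{3R/2}$.
Put $\gamma:=\chi\exp(-\kappa z\,\mathrm{dist}(x,B_R))$. We test the equation
$(\cL+z^2)w=g$ with $\gamma^2\overline w$ and use
\[
\rRe\big(A\nb w\cdot\nb(\gamma^2\overline w)\big)
=A\nb(\gamma w)\cdot\nb(\gamma\overline w)-|w|^2A\nb\gamma\cdot\nb\gamma.
\]
After absorbing the lower order terms we obtain, with norms in $L^2(B_{2R})$,
\[
(z^2-C)\|\gamma w\|^2\le C\|w\nb\gamma\|^2+\|g\|^2.
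\]
Since $|\nb\gamma|\le\kappa z\gamma+C\e^{-\kappa Rz/2}$, a small $\kappa>0$ gives the
lemma with $\de=\kappa R/4$.
\end{proof}

\begin{proof}[Proof of Lemma $\ref{lem-Lap}$]
The function $\e^{\de'z}S(\eta\,\e^{-zt})$ is entire of exponential type, and it is
polynomially bounded on the imaginary axis and on the positive real axis. By the
Phragm\'en-Lindel\"of principle in the two quadrants, it is polynomially bounded in
$\rRe z\ge0$. By the Paley-Wiener-Schwartz theorem, the distribution $\eta S$ is
supported in $[\de',\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma $\ref{lem-wave}$]
We follow the method of \cite{V17}, which uses a transformation due to Boman. Let
$\Lambda:=\cL-\pa_y^2$, and let $\mathbf B_r$ denote the balls of $\BR^{d+1}$
centered at the origin. We use the following Carleman estimate (\cite{EV03};
\cite[Theorem 2.1]{NRT19} includes bounded lower order terms). There is a function
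$\varrho$, comparable to $|(x,y)|$ on $\mathbf B_R$, such that for all large $k$ and
all $U\in H^2$ compactly supported in $\mathbf B_R\setminus\{0\}$,
\begin{equation}\label{eq-Carl}
\int\left(k\varrho^{1-2k}|\nb U|^2+k^3\varrho^{-1-2k}|U|^2\right)
\le C\int\varrho^{2-2k}|\Lambda U|^2.
\end{equation}

Put $\ell:=\de/2$, take $\psi\in C_0^\infty(-\ell,\ell)$, and let $V:=W*\psi$
(convolution in $t$). Then $V\in C^\infty(\BR;H^2(B_R))$ solves the wave equation.
By \eqref{eq-Wflat}, $\sup_{|t|\le\ell}\|V(\,\cdot\,,t)\|_N<\infty$ for every $N$.
Define
\[
p_k(t):=(1-t^2/\ell^2)^k,\qquad
U_k(x,y):=\int_{-\ell}^\ell V(x,t)\,p_k(t+\ri y)\,\rd t.
\]
Two integrations by parts give
\[
\Lambda U_k=\Big[V\,p_k'(t+\ri y)-\pa_tV\,p_k(t+\ri y)\Big]_{t=-\ell}^{t=\ell}.
\]
Below, $C$ is independent of $k$, $r$ and $\psi$. For $|y|\le R$ we have
$|1-(\pm\ell+\ri y)^2/\ell^2|\le C|y|$, and therefore
\[
\|\Lambda U_k(\,\cdot\,,y)\|_{B_R}\le C_\psi C^k|y|^{k-1},\qquad
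\|U_k\|_{H^1(\mathbf B_R)}\le C_\psi C^k.
\]
Moreover $\|U_k\|_{L^2(\mathbf B_r)}=O(r^N)$ for every $N$. Since $U_k\in H^2$, the
same holds for $\nb U_k$ by interpolation. By inserting a cut-off near the origin
and passing to the limit, we may thus apply \eqref{eq-Carl} to $\chi U_k$, where
$\chi\in C_0^\infty(\mathbf B_R)$ equals $1$ on $\mathbf B_{R/2}$. As
$|y|\le C\varrho$, the right-hand side is at most $C_\psi C^k$. It follows that
\[
\|U_k\|_{H^1(\mathbf B_{2r})}\le C_\psi(Cr)^{k-1},\quad r\le R/4.
\]
Fix $r$, independently of $\psi$, with $Cr\le1/2$. By the trace theorem,
$\|U_k(\,\cdot\,,0)\|_{B_r}=O(2^{-k})$. On the other hand,
$\int_{-\ell}^\ell p_k\,\rd t$ is comparable to $k^{-1/2}$, and
$U_k(\,\cdot\,,0)/\int_{-\ell}^\ell p_k\,\rd t\to V(\,\cdot\,,0)$ in $L^2(B_R)$. Hence
$V(\,\cdot\,,0)=0$ in $B_r$. Since $\psi$ is arbitrary, $W=0$ in
$B_r\times(-\ell,\ell)$.
\end{proof}

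\end{document}
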